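\documentclass{amsart}
\usepackage{amssymb}

\def\EE{\mathbb E}
\newtheorem{Theorem}{Theorem}

\title{Enumerating pandigital values of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count asymptotically, as $b\to\infty$, the values of a quadratic
polynomial whose digits in base $b$ form a permutation of
$0,\dots,b-1$. This settles Wu's conjectures on pandigital squares
and oblong numbers for all large bases.
\end{abstract}
\maketitle

Let $\mathcal D\subseteq\{0,\dots,b-1\}$ be a set of $K\geq b-2$
digits in base $b$, and let
$P(x)=\alpha x^2+\beta x+\gamma\in\mathbb Z[x]$ with $\alpha>0$. A
positive integer is \textsl{pandigital over $\mathcal D$} if its
digits are the elements of $\mathcal D$, each used exactly once. An
example in base $10$ is $32043^2=1026753849$.

An integer is congruent to its digit sum modulo $b-1$. So $P$ has no
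pandigital value unless
$$\rho=\#\Big\{n \bmod (b-1)\ \Big|\
P(n)\equiv\sum_{d\in\mathcal D}d \pmod{b-1}\Big\}$$
is positive.

For squares this obstruction is discussed by Partridge \cite{P}. Wu
\cite{W} determined when it occurs for $P=x^2$ and $P=x(x+1)$ and the
four sets $\mathcal D\supseteq\{1,\dots,b-2\}$. He conjectured
\cite[Conjectures 1, 2, 4, 5]{W} that, apart from a few small bases,
there is no other obstruction. Among analytic results on the digits
of squares, Mauduit and Rivat \cite{MR} proved that the digit sum is
equidistributed in residue classes. Maynard \cite{M} counted
polynomial values with missing digits in a large base, when the
missing digits are few or consecutive.

Our result is the following.

\begin{Theorem}
Fix $P$ and let
$$N=\#\left\{n\geq1\ |\ P(n)\textrm{ is pandigital over }
\mathcal D\right\}.$$
Then, as $b\to\infty$ and uniformly in $\mathcal D$,
$$N=(1+o(1))\,\rho\,\frac{K!}{\sqrt{\alpha b^K}}.$$
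\end{Theorem}

In particular \textsl{the four conjectures hold for every sufficiently
large base}. For Wu's digit sets the admissible bases, found in
\cite{W}, are these:\bigskip

\begin{center}
\begin{tabular}{|c|l|} \hline
$P$ & $\rho>0$ if and only if \\ \hline
$x^2$ & $b$ is even, or the exponent of $2$ in $b-1$ is odd \\ \hline
$x(x+1)$ & $b\not\equiv3\pmod 4$ \\ \hline
\end{tabular}
\end{center}\bigskip

\noindent\textbf{Proof.} We remove the permutation condition by
inclusion--exclusion, as in \cite{KP}. This produces arbitrary sets
of digits, whose Fourier transforms are too large in $\ell^1$ for the
circle method alone. We treat their small Fourier coefficients with
the two shifts of Mauduit and Rivat \cite{MR}. The use of the large
sieve on blocks of digits, and of the growth of $\|b^ix\|$, is
familiar from work on missing digits (see \cite{M}). The standard
estimates for exponential sums that we use are in \cite{IK}.

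We may assume $\rho\geq1$. Put $k=K-2$, $X=b^k$ and $Z=\sqrt X$. Write
$e(x)=e^{2\pi ix}$, let $\|x\|$ be the distance from $x$ to
$\mathbb Z$, and let $\EE$ denote an average. Implied constants depend
only on $P$. The notation $U\lesssim V$ means $|U|\leq X^{o(1)}V$,
uniformly as $b\to\infty$. Since $\log X\sim b\log b$, we have
$(C\log b)^b\lesssim1$ for fixed $C$, and $X/k!\lesssim1$.

Fix the two leading digits, which form an integer $m\in[b,b^2)$, and
let $\mathcal E$ be the set of the other $k$ digits of $\mathcal D$.
Let $\Pi$ be the indicator of the \textsl{arrangements} of
$\mathcal E$, that is, of the integers $y=\sum_{i<k}y_ib^i$ with
$\{y_0,\dots,y_{k-1}\}=\mathcal E$. We shall show that, uniformly in
$m$,
\begin{equation}\label{goal}
N_m:=\sum_{n\geq1}\Pi(P(n)-mX)
=(1+o(1))\frac{\rho\,k!}{2\sqrt{\alpha mX}}.
\end{equation}
All but $O(b)$ integers in $[b,b^2)$ occur as $m$, so
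$\sum m^{-1/2}\sim2b$. As $k!\,b^2\sim K!$, the theorem follows from
(\ref{goal}).

If $n\geq1$ and $0\leq P(n)-mX<X$, then
$P'(n)=(1+O(1/b))\,2\sqrt{\alpha mX}$. Let $g=g(n)$ be the largest
divisor of $P'(n)$ composed of primes dividing $b$. For fixed
$\delta>0$, the sum over all integers $g$ composed of such primes
satisfies
\begin{equation}\label{rankin}
\sum_g g^{-\delta}=\prod_{p\mid b}(1-p^{-\delta})^{-1}
\leq b^{O_\delta(1)}.
\end{equation}
Hence the number of our $n$ with $g(n)>e^{2b}$ is
$\ll\sum_{g>e^{2b}}bZ/g\leq Ze^{-3b/2}b^{O(1)}$. This is negligible,
because the main term in (\ref{goal}) is at least $Ze^{-b}b^{-O(1)}$.

Let $b_0$ be the product of the primes dividing $b$. The integers with
$g(n)=g$ form a union of classes modulo $H=gb_0$, and there are
$\lesssim1$ such classes with $g\leq e^{2b}$. Fix one, let $n_0$ be its
least element in our range, and put $L=g^2b_0$. Then
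$$f(z):=P(n_0+Hz)-mX=f(0)+L(Bz+\alpha b_0z^2),\qquad (B,b)=1.$$
The leading coefficient of $f$ is $A=\alpha b_0L\lesssim1$. The
interval $J=\{z\geq0\ |\ f(z)<X\}$ has length $\lesssim Z$. Also
$f(0)\lesssim Z$, and $f'\lesssim Z$ on $J$.

For rational $x$ let $G(x)$ be the mean of $e(xf(z))$ over a period.
From now on, sums over $q$ and $a$ are restricted to $(q,b)=1$ and to
reduced residues $a$ modulo $q$. For such $a/q$ we have
$G(a/q)\ll q^{-1/2}$, since $(2A,q)\leq2\alpha$. The polynomial
$Bz+\alpha b_0z^2$ permutes the residues modulo every power of $b$.
So, if the denominator of $x$ divides a power of $b$,
\begin{equation}\label{gauss}
G(x+a/q)=\begin{cases}
e(xf(0))\,G(a/q)&\textrm{if } Lx\in\mathbb Z,\\
0&\textrm{otherwise.}\end{cases}
\end{equation}

Set $\varepsilon=1/100$, $\eta=1/1000$ and $Q=X^{1/40}$. Let
$\mathcal F$ be the set of points $l/L+a/q$ modulo $1$, with
$l\in\mathbb Z$, $a/q$ as above and $q\leq Q$. For a function $w$ on
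$\{0,\dots,X-1\}$ put $\widehat w(x)=\EE_y\,w(y)e(-xy)$ and
$$\Sigma(w)=\frac1X\sum_{z\in J}f'(z)w(f(z)),\qquad
\Sigma^*(w)=\sum_{x\in\mathcal F}G(x)\widehat w(x).$$
Our first aim is the estimate
\begin{equation}\label{compare}
\Sigma(w)-\Sigma^*(w)\lesssim X^{-\eta/4}
\end{equation}
for $w=\Pi$. Inclusion--exclusion gives
$$\Pi(y)=\sum_{S\subseteq\mathcal E}(-1)^{k-|S|}
\prod_{i<k}1_S(y_i).$$
Since $2^k\lesssim1$, it suffices to prove (\ref{compare}) for
$w(y)=\prod_{i<k}w_i(y_i)$ with $|w_i|\leq1$.\medskip

We begin with a single character $w(y)=e(\theta y)$, for which we claim
\begin{equation}\label{char}
\Sigma(w)-\Sigma^*(w)\lesssim Q^{-1/2}.
\end{equation}
By Dirichlet's theorem, $\theta=x_0+\xi$ where $x_0$ has denominator
$q_0\leq X^{9/10}$ and $|\xi|\leq1/(q_0X^{9/10})$. Every
$x\in\mathcal F$ other than $x_0$ has $\|\theta-x\|\geq1/(2q_0LQ)$. So
these points contribute $\lesssim Q^3X^{-1/10}=Q^{-1}$ to
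$\Sigma^*(w)$.

If $q_0>LQ$, then $x_0\notin\mathcal F$, and Weyl differencing with
partial summation gives
$\Sigma(w)\lesssim(1/q_0+1/Z+q_0/X)^{1/2}\lesssim Q^{-1/2}$. If
$q_0\leq LQ$, we split $z$ into classes modulo $q_0$ and compare each
sum with an integral, obtaining
$$\Sigma(w)-G(x_0)\widehat w(x_0)\lesssim q_0(1+X|\xi|)/Z
\lesssim X^{-2/5}.$$
By (\ref{gauss}), $G(x_0)\ll Q^{-1/2}$ when $x_0\notin\mathcal F$. This
proves (\ref{char}).\medskip

Next we bound $\Sigma(w)$ using only the middle digits. Let $T$ be a
power of $b$ with $X^\varepsilon\leq T<Z$, and put $M=Z/T$, $Y=M^2$.
Write $y=v_0+Tv_1+TYv_2$ with $0\leq v_0,v_2<T$ and $0\leq v_1<Y$.
Suppose that $w(y)=F_0(v_0)u(v_1)F_2(v_2)$, where $|F_0|,|F_2|\leq1$ and
$$u(v)=\sum_{0\leq h<Y}c_he(hv/Y),\qquad \sum_h|c_h|^2\leq1.$$
With $\lambda=\max|c_h|$ and $\mu=1+\sum|c_h|$, we claim that
\begin{equation}\label{middle}
\Sigma(w)^4\lesssim M^{-1}+\lambda^2+\mu^4X^{-\varepsilon/2}.
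\end{equation}

We have $e(hv_1/Y)=e(hy/TY)\,e(-hv_0/TY)$. Expand the last factor as a
power series in $(h/Y)(v_0/T)$. It then suffices to bound
$$\Sigma_0=\frac1Z\sum_z\Phi(z)\Gamma(z)U(z),\qquad
U(z)=\sum_ha_he\Big(\frac{hf(z)}{TY}\Big),$$
where $|a_h|\leq|c_h|$, the function $\Phi$ has period $T$ and
$|\Phi|\leq1$, and
$\Gamma(z)=Z^{-1}f'(z)1_J(z)F_2([f(z)/TY])$.

Since $ZM=TY$, the supremum and the variation of $\Gamma$ on any
interval of length $M$ are $\lesssim1$. So, with $M_1=\lceil M\rceil$,
$$\Gamma(z+s)=\sum_{-M_1/2<l\leq M_1/2}\Gamma_l(z)e(ls/M_1)
\quad(0\leq s<M),\qquad \Gamma_l(z)\lesssim\frac1{1+|l|}.$$
In $\Sigma_0$ replace $z$ by $z+Tr+s$, average over the integers
$0\leq r,s<M$, and expand $\Gamma(z+Tr+s)$ in this way. The factor
$\Phi(z+Tr+s)e(ls/M_1)$ does not depend on $r$, so Cauchy--Schwarz in
$(z,s)$ removes it. For some $Z_1$ with $Z\leq Z_1\lesssim Z$ we get
\begin{equation}\label{shift}
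\Sigma_0^2\lesssim\frac1{MZ}\sum_{|r|<M}\sum_{|z|\leq Z_1}|C_r(z)|,
\qquad C_r(z)=\EE_s\,U(z+Tr+s)\overline{U(z+s)}.
\end{equation}

Let $\sigma=Ah/TY$ with $1\leq|h|\leq2Y$. On an interval of length
$O(Z_1)$, and for any real $\xi$, the second derivative test gives
\begin{equation}\label{vdc}
\sum_ze(\sigma z^2+\xi z)\ll Z_1|\sigma|^{1/2}+|\sigma|^{-1/2}
\lesssim ZT^{-1/2}.
\end{equation}
Hence $r=0$ contributes $\lesssim M^{-1}(1+\mu^2T^{-1/2})$ to
(\ref{shift}), which is acceptable.

Fix a Schwartz function $\chi\geq0$ with $\chi\geq1$ on $[-1,1]$ and
with Fourier transform supported in $[-1,1]$. By Cauchy--Schwarz again,
it remains to bound
\begin{equation}\label{four}
\frac1{MZ}\sum_{0<|r|<M}\sum_z\chi(z/Z_1)|C_r(z)|^2
\end{equation}
by the right side of (\ref{middle}). Expanding the square gives an
average over $s,s'$ of terms with coefficients
$a_{h_1}\overline{a_{h_2}a_{h_3}}a_{h_4}$. By (\ref{vdc}) and partial
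summation, those with $h_1-h_2\neq h_3-h_4$ contribute
$\lesssim\mu^4T^{-1/2}$. For the others put $d=h_1-h_2=h_3-h_4$ and
$d'=h_1-h_3$. The phase is now linear in $z$. By Poisson summation the
sum over $z$ is $O(Z_1)$, and it vanishes unless
\begin{equation}\label{res}
\left\|\frac{2Ad(s-s')}{TY}+\frac{2Ad'r}{Y}\right\|\leq\frac1Z.
\end{equation}
For fixed $r,d'$ and $d\neq0$, the proportion of pairs $(s,s')$
satisfying (\ref{res}) is
\begin{equation}\label{prop}
\ll\Big(1+\frac{A|d|}Z\Big)\Big(\frac1M+\frac1{|d|}\Big)
\lesssim\frac1M+\frac1{|d|}+\frac1T.
\end{equation}

Consider first the terms with $Y\mid2Ad'r$. For each $r$ there are
$\lesssim\gcd(r,Y)$ such $d'$. The average of $\gcd(r,Y)$ is
$\ll\tau(Y)\lesssim1$, where $\tau$ is the divisor function. For fixed
$d,d'$ the absolute values of the coefficients sum to at most
$W(d)=\sum_h|a_ha_{h-d}|^2$. Now $W(d)\leq\lambda^2$ and
$\sum_dW(d)\leq1$. By (\ref{prop}), these terms contribute
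$\lesssim\lambda^2+1/M+1/T$ to (\ref{four}).

For the other terms, (\ref{res}) implies
$$1/Y\leq\|2Ad'r/Y\|\leq(1+2A|d|)/Z,$$
so they occur only if $X^{1/8}\lesssim M$. If
$|d|\geq X^{\varepsilon/2}$, the proportion (\ref{prop}) is then
$\lesssim X^{-\varepsilon/2}$. If $|d|<X^{\varepsilon/2}$, the
absolutely least residue $l$ of $2Ad'r$ modulo $Y$ satisfies
$0<|l|\lesssim MX^{-\varepsilon/2}$. For two such pairs $(r,l)$ and
$(r',l')$ with the same $d'$, the integer $rl'-r'l$ is divisible by $Y$
and smaller than $Y$ in absolute value, so it is zero. Thus $l$
determines $r$, and only $\lesssim MX^{-\varepsilon/2}$ values of $r$
occur. Both cases contribute $\lesssim\mu^4X^{-\varepsilon/2}$, and
(\ref{middle}) follows.\medskip

We now deduce (\ref{compare}). Expand each $w_i$ in characters modulo
$b$. Split it into $O(\log b)$ pieces of \textsl{sizes}
$\Lambda_i=1,2,4,\dots$, ending with the first size that is at least
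$\sqrt b$. The piece of size $\Lambda_i$ takes the coefficients of
modulus in $(1/2\Lambda_i,1/\Lambda_i]$, and the last piece also takes
all smaller ones. By Parseval, each piece has mean square at most $1$,
and its coefficients have $\ell^1$ norm at most $2\Lambda_i$. For an
unsplit $w_i$ this norm is at most $\sqrt b$.

For a piece $\psi$ put $\widehat\psi(x)=\EE_{0\leq d<b}\,\psi(d)e(-dx)$.
Summing geometric series shows that, for all real $x$,
$$\widehat\psi(x)\ll\Lambda_i^{-1}\log b,\qquad
\sum_{0\leq h<b}|\widehat\psi(x+h/b)|\ll\Lambda_i\log b.$$
The transform of a product of pieces in consecutive positions is
$\prod_i\widehat\psi_i(b^ix)$. So if $\Lambda$ is the product of the
sizes, this transform is $\lesssim1/\Lambda$ everywhere. Summing over
the digits of the frequency, from the highest down, also shows that
the Fourier coefficients of the product have $\ell^1$ norm
$\lesssim\Lambda$.

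Split the factors of $w$ from the centre outwards, so that at stage $t$
those with $t\leq i<k-t$ have been split. Here $t$ decreases from
$\lceil k/2\rceil-1$ to $\lceil\varepsilon k\rceil$. Stop splitting a
term as soon as its $\Lambda$ exceeds $X^\eta$. This writes $w$ as a sum
of $\lesssim1$ terms.

A term that is never stopped has Fourier $\ell^1$ norm
$\lesssim X^{\eta+\varepsilon}$. It satisfies (\ref{compare}) by
(\ref{char}), since $X^{\eta+\varepsilon}Q^{-1/2}=X^{-3\eta/2}$.

Let $w'$ be a term stopped at stage $t$. Each size is at most
$2\sqrt b$, so $X^\eta<\Lambda\lesssim X^\eta$, and $\Lambda\lesssim M$
for $T=b^t$. The outer factors of $w'$ are still bounded by $1$.
Therefore (\ref{middle}) applies and gives
$$\Sigma(w')^4\lesssim X^{-\eta}+X^{-2\eta}+X^{4\eta-\varepsilon/2}
\ll X^{-\eta}.$$
Since $\widehat{w'}\lesssim X^{-\eta}$, the points with
$q\leq X^{\eta/2}$ contribute $\lesssim X^{-\eta/4}$ to $\Sigma^*(w')$.
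For the others we use the large sieve inequality
\begin{equation}\label{sieve}
\sum_x\Big|\sum_{0\leq v<V}\gamma_ve(vx)\Big|^2\leq2V\sum_v|\gamma_v|^2,
\end{equation}
valid for points $x$ that are $1/V$-spaced modulo $1$. Fix $l$ and a
range $R<q\leq2R$ with $X^{\eta/2}\leq R\leq Q$. Let $j$ be least with
$b^j\geq4R^2$. We have
$|\widehat{w'}(x)|\leq|\phi_1(x)\phi_2(b^jx)|$, where $\phi_1,\phi_2$
are the transforms of the two lowest blocks of $j$ digits. The points
$x=l/L+a/q$ are $b^{-j}$-spaced, and so are the points $b^jx$. By
Cauchy--Schwarz and (\ref{sieve}), $\sum_x|\widehat{w'}(x)|\leq2$. This
range therefore contributes $\lesssim R^{-1/2}$ to $\Sigma^*(w')$, and
(\ref{compare}) is proved.\medskip

Now let $y$ be a uniformly random arrangement of $\mathcal E$. By
(\ref{gauss}) we have $\Sigma^*(\Pi)=\mathfrak S\,k!/X$, where
$$\mathfrak S=\sum_{q\leq Q}\sum_aG(a/q)\,
\EE\big[L\,1_{y\equiv f(0)\bmod L}\ e(-ay/q)\big].$$
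Recall that $f'=(1+O(1/b))\,2H\sqrt{\alpha mX}$ on $J$. In view of
(\ref{compare}), the formula (\ref{goal}) reduces to
\begin{equation}\label{series}
\sum_{\textrm{classes}}\mathfrak S/H=(1+o(1))\rho,
\end{equation}
the sum being over the classes with $g\leq e^{2b}$.

We need two estimates for $\varphi(x)=\EE\,e(xy')$, where $y'$ is a
random arrangement of any set of $k'\geq0.98b$ digits. First let
$L'\in\{1,L\}$ and $1\leq R\leq Q$, and suppose that
$L'R^2\geq b^{b^{0.99}}$. Then
\begin{equation}\label{large}
\sum_{l\bmod L'}\ \sum_{R<q\leq2R}\sum_a|\varphi(l/L'+a/q)|
\ll\sqrt{L'}\,(L'R^2)^{1/50}.
\end{equation}
Indeed, let $j$ be least with $b^j\geq4L'R^2$. Condition on the sets of
digits in the two lowest blocks of $j$ positions, and on all other
digits. The conditional expectation has modulus
$|\phi_1(x)\phi_2(b^jx)|$, where each $\phi_i$ is an average of $j!$
distinct characters. The points $x$ in (\ref{large}) are
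$b^{-j}$-spaced. So are the distinct points $b^jx$, and each of these
occurs at most $L'$ times. By (\ref{sieve}) the sum is at most
$2\sqrt{L'}\,b^j/j!$. This gives (\ref{large}), because
\begin{equation}\label{fact}
b^j/j!\leq(eb/j)^j\leq b^{(j-1)/50}\qquad(j\geq b^{0.99}).
\end{equation}

The second estimate is
\begin{equation}\label{mix}
\sum_{q\leq Q,\ q\nmid b-1}q^{-1/2}\sum_a|\varphi(a/q)|=o(1).
\end{equation}
Put $j_1=\lceil b^{0.99}\rceil$. The terms with $q>b^{j_1}$ are covered
by (\ref{large}) with $L'=1$. For the others, $x=(b-1)a/q$ is nonzero
modulo $1$, and each $x$ comes from fewer than $b$ fractions $a/q$.
Call an index $0\leq i\leq k'-2$ \textsl{marked} if
$\|b^ix\|\geq1/2b$, and let $D$ be the number of marked indices.

Choose $\lceil D/50\rceil$ marked indices, no two consecutive. Averaging
over the exchanges of the digits in positions $i$ and $i+1$, for the
chosen $i$, gives
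$$|\varphi(a/q)|\leq\EE\prod_i
\left|\cos\big(\pi(y'_i-y'_{i+1})b^ix\big)\right|.$$
Reveal these pairs of digits one at a time. At each step the set $S$ of
unused digits has at least $0.9b$ elements, so
$$\Big|\sum_{d\in S}e(db^ix)\Big|\leq\frac1{\sin(\pi/2b)}+\frac b{10}
\leq0.83\,|S|.$$
The conditional mean square of the next factor is therefore at most
$(1+0.83^2)/2<0.92^2$. Thus $|\varphi(a/q)|\leq0.92^{D/50}$.

To count the points $x$, fix $[b^{0.01}/3]$ disjoint blocks of
$\ell=2j_1+1$ consecutive indices. Let $x_i\in(-1/2,1/2]$ be congruent
to $b^ix$. Then $bx_i=t_i+x_{i+1}$ with an integer $|t_i|\leq(b+1)/2$,
and $t_i=0$ unless $i$ is marked. Since $|x_i|\geq b^{-j_1}$, every
block contains a marked index. The $t_i$ in any one block determine its
first $x_i$ to within $b^{-\ell}$. They therefore determine $x$, whose
denominator is prime to $b$ and at most $b^{j_1}$. So at most
$b(\ell(b+2))^\nu\leq b^{3\nu}$ points $x$ have $\nu$ as the least
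number of marked indices in a block. The remaining part of (\ref{mix})
is thus at most
$$b\sum_{\nu\geq1}b^{3\nu}\,0.92^{\nu[b^{0.01}/3]/50}=o(1).$$

Finally we prove (\ref{series}). For each class let $j$ be least with
$L\mid b^j$. Then $p^j\mid L$ for some prime $p\mid b$, and so
$p^{[j/2]}\mid P'(n)$ on the class. Hence, for each $j\geq4$, the classes
with that value of $j$ satisfy
\begin{equation}\label{dens}
\sum1/H\ll\sum_pp^{-[j/2]}\ll2^{-j/2}.
\end{equation}
Put $\kappa=L\Pr(y\equiv f(0)\bmod L)$.

Suppose that $j>b/100$, so that $L>2^{b/100}$ and $g>e^{b/400}$. Let
$b^i\leq L<b^{i+1}$. The $i!$ orderings of the lowest $i$ digits of $y$
give distinct residues modulo $L$, so $\kappa\leq L/i!\leq bL^{1/50}$ by
(\ref{fact}). Use this bound for $q\leq L^{1/5}$. For larger $q$, expand
the congruence in characters and use (\ref{large}) with $L'=L$. We
obtain
$$\mathfrak S\ll bL^{0.32}+L^{0.52}(L^{1/5})^{-0.46}\ll L^{0.43}
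\ll g^{0.9}.$$
The classes with a given $g$ have $\sum1/H\ll1/g$. By (\ref{rankin}),
the contribution to (\ref{series}) is
$\ll\sum_{g>e^{b/400}}g^{-0.1}=o(1)$.

Suppose that $j\leq b/100$. The residue of $y$ modulo $b-1$ is constant,
and $(H,b-1)=1$. So the terms of $\mathfrak S$ with $q\mid b-1$ add up to
$$\kappa\,\#\{z\bmod(b-1)\ |\ f(z)\equiv y\ (\mathrm{mod}\ b-1)\}
=\kappa\rho.$$
For the other terms, condition on the lowest $j$ digits of $y$. These
decide the congruence modulo $L$, and (\ref{mix}) applies to the
remaining digits. Therefore
$$\mathfrak S=\kappa(\rho+o(1)),\qquad
\kappa\leq b^j/(k-j)^j\leq1.03^j.$$
By (\ref{dens}), the classes with $j_0<j\leq b/100$, where
$j_0=[\log\log b]$, contribute $o(\rho)$. For the same reason the
classes with $j\leq j_0$ have total density $1-o(1)$.

It remains to show that these last classes have $\sum\kappa/H=1+o(1)$.
Put $V=b^{j_0}$. The residue of $y$ modulo $V$ is uniform on a set
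$\mathcal A$ of density $1-O(j_0^2/b)$. As $n$ runs through one of the
classes, $P(n)$ is equidistributed among the residues modulo $V$ that
are congruent to $f(0)$ modulo $L$. So $\kappa$ equals $V/|\mathcal A|$
times the proportion of $n$ in the class with $P(n)\in\mathcal A$. We
only have to check that $P(n)\in\mathcal A$ for almost all $n$ modulo
$V$.

The congruence $P(n+h)\equiv P(n)\pmod V$ has at most
$$\sum_{h\bmod V}\gcd(2\alpha h,V)\ll V\tau(V)$$
solutions $(n,h)$. The number $\omega(b)$ of primes dividing $b$ is
$\ll\log b/\log\log b$, so
$\tau(V)\leq j_0^{\omega(b)}\tau(b)=b^{o(1)}$. By Cauchy--Schwarz, the
proportion of $n$ with $P(n)\notin\mathcal A$ is
$\ll(j_0^2\tau(V)/b)^{1/2}=o(1)$. This establishes (\ref{series}), and
with it the theorem.\hfill$_\blacksquare$\bigskip\bigskip

\noindent\textbf{Conclusion.} Formula (\ref{goal}) allows the two
leading digits to be prescribed. The triangular numbers are the values
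of $2x^2\pm x$, and $b(b-1)/2$ is one of them. So for the full digit set
$\rho>0$ for one of the two signs. Taking $m=b$, we see that the least
pandigital triangular number is asymptotic to the least pandigital
number, as predicted in \cite{O}.

The proof is effective, but the bases it requires are far too large for
the remaining ones to be checked by computer. Wu's conjectures are
therefore still unproved for finitely many bases. We have not treated
his two conjectures on primes, nor polynomials of degree at least
three, for which the shifts leading to (\ref{shift}) leave too many
middle digits.

\end{document}
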